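# A short proof of the Weihrauch classification of the additive Ramsey theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly, Pradic and Soldà determined the Weihrauch degrees of the additive and ordered Ramsey theorems over $\mathbb Q$ and $\mathbb N$, of the shuffle principle, and of their variants. They also showed that the shuffle principle and the additive theorem over $\mathbb Q$ are equivalent to $\Sigma^0_2$-induction. We give a short, self-contained proof of all these results. It uses no structure theory of semigroups, no injury constructions and no sequential composition of problems.

## 1. The theorem

### Definitions

Write $[X]^2$ for the set of increasing pairs from a linear order $X$. A set is *homogeneous* for a colouring $c$ of $[X]^2$ if all its pairs have the same colour. A colouring into a finite semigroup is *additive* if $c(x,z)=c(x,y)c(y,z)$ for $x<y<z$. A colouring into a finite poset is *ordered* if $c(x,y)\preceq c(x',y')$ for $x'\le x<y\le y'$. It is *right-ordered* if this holds when $x'=x$.

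An *interval* is a nonempty open interval of $\mathbb Q$, given by two rational endpoints. Subintervals may share endpoints. An interval $I$ is a *shuffle* for $g:\mathbb Q\to k$ if every colour in $g(I)$ is dense in $I$. It is *densely homogeneous* for a colouring of pairs if it splits into finitely many homogeneous pieces, each dense in $I$.

In the following problems, the finite set, semigroup or poset of colours is part of the input.

| Problem | Input | Output |
|---|---|---|
| $\mathsf{Shuffle}$ | $g:\mathbb Q\to k$ | a shuffle $I$ and the set $g(I)$ |
| $\eta$, short for $(\eta)^1_{<\infty}$ | $g:\mathbb Q\to k$ | an interval and a colour dense in it |
| $\mathsf{ART}_{\mathbb Q}$ | additive $c$ on $[\mathbb Q]^2$ | a densely homogeneous interval and the set of colours of its pieces |
| $\mathsf{ORT}_{\mathbb Q}$ | ordered $c$ on $[\mathbb Q]^2$ | a homogeneous interval |
| $\mathsf{ART}_{\mathbb N}$ | additive $c$ on $[\mathbb N]^2$ | an infinite homogeneous set |
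| $\mathsf{ORT}_{\mathbb N}$ | right-ordered $c$ on $[\mathbb N]^2$ | an infinite homogeneous set |

The variant $\mathsf{cX}$ of a problem $\mathsf X$ returns only the colour, or set of colours, of some solution. Over $\mathbb Q$, the variant $\mathsf{iX}$ returns only the interval. Over $\mathbb N$, it returns an upper bound for the first two elements of some infinite homogeneous set.

We write $\mathsf X\le_W\mathsf Y$ if we can uniformly compute a $\mathsf Y$-instance from each $\mathsf X$-instance $p$, and then a solution to $p$ from $p$ and any solution to that $\mathsf Y$-instance. The product $\times$ solves two problems in parallel. The operation $^*$ solves any given finite list of instances in parallel. The benchmark problems are these.

- $\mathsf{TC}_{\mathbb N}$ receives an enumeration of the complement of a set $A\subseteq\mathbb N$. It returns a number, which must belong to $A$ if $A\neq\emptyset$.
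- $\mathsf{LPO}$ decides whether a binary sequence contains a $1$. Its jump $\mathsf{LPO}'$ does the same for a sequence given as a pointwise limit.
- $\mathsf{cRT}^1_+$ receives $k$ and $h:\mathbb N\to k$, and returns a value that $h$ takes infinitely often.

Put $\mathsf T=\mathsf{TC}_{\mathbb N}^*$ and $\mathsf L=(\mathsf{LPO}')^*$.

**Theorem** (Pauly, Pradic and Soldà [6, Theorems 1–3]).

**(A)** *For each $\mathsf X\in\{\mathsf{Shuffle},\mathsf{ART}_{\mathbb Q},\mathsf{ART}_{\mathbb N},\mathsf{ORT}_{\mathbb N}\}$,*
$$\mathsf X\equiv_W\mathsf T\times\mathsf L,\qquad \mathsf{iX}\equiv_W\mathsf T,\qquad \mathsf{cX}\equiv_W\mathsf L.$$

**(B)** *We have $\eta\equiv_W\mathsf i\eta\equiv_W\mathsf T$, $\ \mathsf c\eta\equiv_W\mathsf{cRT}^1_+$ and $\mathsf{ORT}_{\mathbb Q}\equiv_W\mathsf{LPO}^*$.*

**(C)** *Over $\mathsf{RCA}_0$, each of the existence statements $\mathsf{Shuffle}$ and $\mathsf{ART}_{\mathbb Q}$ is equivalent to $\Sigma^0_2$-induction.*

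### Previous work

The additive Ramsey theorem for dense orders is due to Shelah [7]. Frittaion and Patey [3] introduced $\eta$. Kołodziejczyk, Michalewski, Pradic and Skrzypczak [5] proved that the two statements over $\mathbb N$ are equivalent to $\Sigma^0_2$-induction. Davis et al. [2] showed that the "eventually constant palette tail" problem $\mathsf{ECT}$ has degree $\mathsf T$.

The only proof of the Theorem that we know is that of [6], which extends a conference paper by Pradic and Soldà. Carlucci and Celli [1] later found a different product decomposition of $\mathsf{ORT}_{\mathbb N}$. They quote the classification above from [6].

### What is new

Our contribution is the proof. Over $\mathbb Q$, we assign a weight to each interval and show by counting that an interval whose weight cannot be lowered is densely homogeneous. One descending chain of intervals then gives the upper bounds for all variants of $\mathsf{ART}_{\mathbb Q}$, $\mathsf{Shuffle}$ and $\eta$. Over $\mathbb N$, a finite list of candidate starting points plays the same role.

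| Step | Proof in [6] | Proof here |
|---|---|---|
| Upper bounds in (A) over $\mathbb Q$ | four stage-by-stage constructions, Green's relations, and a lemma turning sequential into parallel composition | Lemma 2 and one chain |
| Upper bounds over $\mathbb N$ | two injury constructions and Green's relations | Lemma 3 |
| Lower bounds in (A) and for $\mathsf i\eta$ | five colourings, closure under products, and $\mathsf{ECT}\equiv_W\mathsf T$ | one colouring for each order |
| $\mathsf c\eta\le_W\mathsf{cRT}^1_+$ | a further construction, induction on the number of colours, and the finitary part of König's lemma | the same chain |
| $\mathsf{Shuffle}$ implies $\Sigma^0_2$-induction | proof omitted | the lower-bound colouring |

As a by-product, the colours of a shuffle for a $k$-colouring can be found with $k$ instances of $\mathsf{LPO}'$. The bound in [6] is $2^k-2$, and it is left open there whether exponential growth is necessary.

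Several ingredients are borrowed. From [6] we take the types $(c(u,x),c(x,v))$, the rule of returning the last nested candidate interval, the semigroup $st=s$, the union colouring, and the idea of colouring by parities. Minimizing the number of colours in an interval is Kołodziejczyk's argument, reported in [6]. Comparing sizes of principal ideals is a familiar device for finite semigroups. In Section 4, the equivalence of rows is the classical one from [7, Theorem 1.1], which credits Büchi and Rabin, and the maximal recurring colour comes from [5]. The counters in Section 2 are essentially those of [2].

We assume only textbook facts: Post's theorem, the effective back-and-forth theorem for dense orders, and the basic facts about $\mathsf{RCA}_0$ listed in Section 7.

## 2. The two oracles

All computability notions below are relative to, and uniform in, the instance at hand. In particular, "the jump" means its Turing jump. By Post's theorem, the $\Sigma^0_2$ sets are the sets computably enumerable in the jump. We code pairs and intervals bijectively by natural numbers.

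**Lemma 1.** *Consider the following tasks on a given finite list of $\Sigma^0_2$ sets $A_i\subseteq\mathbb N$.*

1. *Find numbers $n_i$ such that $n_i\in A_i$ whenever $A_i\ne\emptyset$.*
2. *Decide which $A_i$ are empty.*

*The first is equivalent to $\mathsf T$ and the second to $\mathsf L$. The same holds for lists of $\Pi^0_1$ sets.*

*Proof.* A $\Sigma^0_2$ set is the projection of a $\Pi^0_1$ set of pairs, so the two versions of each task are equivalent. For $\Pi^0_1$ sets, the first task is the definition of $\mathsf T$. The question answered by $\mathsf{LPO}'$ is $\Sigma^0_2$. Conversely, the characteristic function of a $\Pi^0_1$ set is the limit of a computable sequence, so $\mathsf{LPO}'$ decides whether the set is empty. ∎

Thus $\mathsf L$ answers any finite list of $\Sigma^0_2$ questions.

Let $A=\{n:\forall z\,R(n,z)\}$ with $R$ computable. Define the *counter* of $A$ by $\alpha(0)=0$ and
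$$\alpha(t+1)=\begin{cases}\alpha(t)&\text{if }R(\alpha(t),z)\text{ for all }z\le t,\\ \alpha(t)+1&\text{otherwise.}\end{cases}$$
The counter never passes an element of $A$. If it is constant from time $b$ on, then $\alpha(b)\in A$. So it is eventually constant exactly when $A\neq\emptyset$.

## 3. Upper bounds over $\mathbb Q$

Let $c:[\mathbb Q]^2\to S$ be additive, and let $M$ be $S$ with an identity adjoined. For an interval $I=(u,v)$, put
$$\ell(I)=|M\,c(u,v)|,\qquad r(I)=|c(u,v)\,M|.$$
The *$I$-type* of a point $x\in I$ is the pair $(c(u,x),c(x,v))$. Let $n(I)$ be the number of $I$-types that occur. The *weight* of $I$ is
$$w(I)=\bigl(-\ell(I)-r(I),\ n(I)\bigr),$$
and weights are compared lexicographically. There are at most $d=2|M||S|^2$ possible weights.

**Lemma 2.** *Suppose that no subinterval of $I$ has smaller weight than $I$. Then, for each $I$-type that occurs, the points of that type form a homogeneous set that is dense in $I$.*

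*Proof.* Let $I=(u,v)$, and let $J=(u',v')\subseteq I$. Put $s=c(u,v)$ and $t=c(u',v')$. By additivity, $s=atb$ for some $a,b\in M$. Hence $Ms\subseteq (Mt)b$ and $sM\subseteq a(tM)$, so $\ell(J)\ge\ell(I)$ and $r(J)\ge r(I)$. A strict inequality would lower the weight. Therefore $\ell$ and $r$ are constant on the subintervals of $I$.

We claim that if $x<y$ have the same $I$-type, then
$$c(x,z)=c(y,z)\ \text{ for }y<z\le v,\qquad c(z,x)=c(z,y)\ \text{ for }u\le z<x.\tag{$*$}$$
The first equation holds for $z=v$ by assumption. For $z<v$, right multiplication by $c(z,v)$ maps $Mc(y,z)$ onto $Mc(y,v)$. These sets have the same size, so the map is injective. Both $c(y,z)$ and $c(x,z)=c(x,y)c(y,z)$ lie in its domain, and both have image $c(y,v)=c(x,v)$. So they are equal. The second equation is symmetric, using $r$ in place of $\ell$.

*Homogeneity.* If $x<y<z$ have the same $I$-type, then $(*)$ gives $c(x,y)=c(x,z)=c(y,z)$. A set in which every triangle is monochromatic is homogeneous.

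*Density.* Let $J\subseteq I$. By $(*)$, points of $J$ with the same $I$-type have the same $J$-type. If some $I$-type that occurs in $I$ were missing from $J$, we would have $n(J)<n(I)$, and hence $w(J)<w(I)$. ∎

### The chain

Let $C(I)$ be the set of colours $c(x,y)$ for $x<y$ in $I$ of the same $I$-type. Both $w(I)$ and $C(I)$ are determined by finitely many $\Sigma^0_1$ questions, so the jump computes them.

Put $I_0=(0,1)$. As long as $I_j$ has a subinterval of smaller weight, let $I_{j+1}$ be the one with the least code. This gives a chain
$$I_0\supseteq I_1\supseteq\dots\supseteq I_m,\qquad m<d.$$
By Lemma 2, $(I_m,C(I_m))$ is a solution to $\mathsf{ART}_{\mathbb Q}$.

For $j<d$, let $A_j=\{I_j\}$ if $j\le m$, and $A_j=\emptyset$ otherwise. With the jump we can find $I_0,I_1,\dots,I_m$ in turn, after which the search runs forever. So the sets $A_j$ are uniformly $\Sigma^0_2$.

**$\mathsf{iART}_{\mathbb Q}\le_W\mathsf T$.** Apply $\mathsf T$ to the sets $A_j$. It returns intervals $J_0,\dots,J_{d-1}$ with $J_j=I_j$ for all $j\le m$. Output $J_e$, where $e$ is greatest such that $J_0\supseteq\dots\supseteq J_e$. Then $e\ge m$, so $J_e\subseteq I_m$. A subinterval of a densely homogeneous interval is densely homogeneous.

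**$\mathsf{cART}_{\mathbb Q}\le_W\mathsf L$.** For each $j<d$ and $C\subseteq S$, ask whether some $I\in A_j$ has $C(I)=C$. These questions are $\Sigma^0_2$, and their answers determine $m$ and $C(I_m)$.

**$\mathsf{ART}_{\mathbb Q}\le_W\mathsf T\times\mathsf L$.** Make both calls in parallel and output $(J_m,C(I_m))$.

### Shuffles

Given $g:\mathbb Q\to k$, give $k$ the multiplication $st=s$ and put $c(x,y)=g(x)$. This colouring is additive. A dense subset of an interval has no greatest element, so it is homogeneous with colour $s$ exactly when $g$ is constantly $s$ on it. Thus $g$ and $c$ have the same solutions, and the three upper bounds also hold for $\mathsf{Shuffle}$.

One could instead ask $\mathsf{ART}_{\mathbb Q}$ to return all of $c([I]^2)$. Taking $C(I)=c([I]^2)$ handles that convention with no other change.

## 4. Upper bounds over $\mathbb N$

Let $c:[\mathbb N]^2\to S$ be additive or right-ordered. *Row $x$* is the function $y\mapsto c(x,y)$ on $y>x$. For $a\in\mathbb N$ and $s\in S$, an *$(a,s)$-triangle* is a pair $(x,y)$ with
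$$a<x<y,\qquad c(a,x)=c(a,y)=c(x,y)=s.$$
Call $(a,s)$ *safe* if, for each such triangle, rows $a$ and $x$ agree from $y$ on. Call it *rich* if there are such triangles with arbitrarily large $x$.

Suppose that $(a,s)$ is safe and rich. Starting from any $(a,s)$-triangle $(x_0,y_0)$, search for further ones $(x_n,y_n)$ with $x_{n+1}\ge y_n$. For $m<n$ we have $c(x_m,x_n)=c(a,x_n)=s$. So this computes an infinite homogeneous set
$$\{a<x_0<x_1<\cdots\}\tag{$**$}$$
with colour $s$.

**Lemma 3.** *We can compute a finite list of colours $s_i$ and of indices for $\Sigma^0_2$ sets $A_i\subseteq\mathbb N$ with the following properties. Each nonempty $A_i$ is a singleton $\{a\}$ with $(a,s_i)$ safe, and at least one of these pairs is rich.*

*Proof. Additive case.* Two rows that agree once agree from then on, so every pair is safe. Call $x$ and $y$ equivalent if their rows eventually agree. By the same observation, this equivalence relation is $\Sigma^0_1$. It has at most $|S|$ classes, since among any $|S|+1$ rows, two agree at any given later point.

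For each $j<|S|$ and $s\in S$, list the colour $s$ with the set $\{a_j\}$, where $a_0<a_1<\cdots$ are the least elements of the classes. Use the empty set if $a_j$ does not exist. The jump can search for $a_j$, so these sets are $\Sigma^0_2$.

Let $a$ be the least element of an infinite class. For some $s$, infinitely many $x$ in that class satisfy $c(a,x)=s$. Any such $x$ forms an $(a,s)$-triangle with every sufficiently large such $y$. So $(a,s)$ is rich.

*Right-ordered case.* For each $s\in S$, list $s$ with the set $\{a\}$, where $a$ is least such that $s$ occurs in row $a$ and no colour strictly above $s$ occurs in any row $x\ge a$. Use the empty set if there is no such $a$. Again the jump can search for $a$. A row $x\ge a$ that takes the value $s$ keeps it forever, so $(a,s)$ is safe.

Let $s$ be maximal among the colours that occur in infinitely many rows. The colours strictly above $s$ occur in only finitely many rows, so the corresponding $a$ exists. Row $a$ and infinitely many later rows are eventually equal to $s$. So $(a,s)$ is rich. ∎

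Now let $\mathsf X$ be $\mathsf{ART}_{\mathbb N}$ or $\mathsf{ORT}_{\mathbb N}$.

**$\mathsf{cX}\le_W\mathsf L$.** For each $i$, ask whether $A_i$ is nonempty, and whether it contains an $a$ with $(a,s_i)$ not rich. Both questions are $\Sigma^0_2$, because richness is $\Pi^0_2$. Choose $i$ with answers yes and no, respectively, and output $s_i$.

**$\mathsf X\le_W\mathsf T\times\mathsf L$.** In parallel with those questions, apply $\mathsf T$ to all the sets $A_i$. For the chosen $i$ this gives a safe and rich pair, from which we compute $(**)$.

**$\mathsf{iX}\le_W\mathsf T$.** Apply $\mathsf T$ to the $\Sigma^0_2$ sets
$$\{x:\ (x,y)\text{ is an }(a,s_i)\text{-triangle for some }a\in A_i\text{ and some }y\},$$
and output the largest answer. The answer belonging to a rich pair can serve as $x_0$ in $(**)$, so the output bounds the first two elements of an infinite homogeneous set.

## 5. Lower bounds

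Let $A_0,\dots,A_{k-1}$ be $\Pi^0_1$ sets with counters $\alpha_i$, and put $E=\{i:A_i=\emptyset\}$. Call $b$ a *bound* if every $\alpha_i$ with $i\notin E$ is constant from $b$ on.

A bound $b$ solves the first task of Lemma 1, by returning the numbers $\alpha_i(b)$. The set $E$ solves the second. An instance of $\mathsf T\times\mathsf L$ is solved by concatenating its two lists and finding both a bound and $E$.

It therefore suffices to compute a colouring whose $\mathsf i$-solutions yield a bound and whose $\mathsf c$-solutions yield $E$. A full solution then yields both.

### Over $\mathbb N$

Put
$$c(x,y)=\{i:\alpha_i(x)\ne\alpha_i(y)\}.$$
The counters are nondecreasing, so $c$ is additive for $\cup$ and right-ordered for $\subseteq$. Let $H$ be infinite and homogeneous with colour $C$. If $i\in C$, then $\alpha_i$ strictly increases along $H$. If $i\notin C$, then $\alpha_i$ is constant from $\min H$ on. Hence $C=E$, and every $b\ge\min H$ is a bound. This proves (A) over $\mathbb N$.

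### Over $\mathbb Q$

Identify $\mathbb Q$, by a computable order isomorphism, with the dyadic rationals strictly between $0$ and $1$. Write these as terminating binary expansions $x=0.x_0x_1\dots$, padded with zeros. For a binary string $\sigma$, let $[\sigma]$ be the set of points whose digits begin with $\sigma$. Each $[\sigma]$ contains an interval, and from any interval $I$ we can compute a string $\sigma$ with $[\sigma]\subseteq I$.

Let $f_i(t)=\alpha_i(t+1)-\alpha_i(t)\in\{0,1\}$. Define $g=(g_i)_{i<k}:\mathbb Q\to\{0,1\}^k$ by the finite sums
$$g_i(x)=\sum_t f_i(t)\,x_t\pmod 2.$$

**Lemma 4.** *Let $[\sigma]\subseteq I$.*

1. *If some colour of $g$ is dense in $I$, then $|\sigma|$ is a bound.*
2. *If $I$ is a shuffle, then $i\in E$ exactly when two members of $g(I)$ differ in coordinate $i$.*

*Proof.* (1) Otherwise, for some $i$ there is a last $t$ with $f_i(t)=1$, and $t\ge|\sigma|$. Extend $\sigma$ to a string $\tau$ of length $t$. Then $g_i$ is constant on $[\tau0]$ and on $[\tau1]$, with different values. No colour meets both sets, so no colour is dense in $I$.

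(2) If $i\notin E$, then $g_i$ is constant on $[\sigma]$ by (1), and $g([\sigma])=g(I)$ because $I$ is a shuffle. If $i\in E$, choose $t\ge|\sigma|$ with $f_i(t)=1$. Two points of $[\sigma]$ that differ only in digit $t$ have different values of $g_i$. ∎

This gives $\mathsf T\le_W\mathsf i\eta$, $\ \mathsf L\le_W\mathsf{cShuffle}$ and $\mathsf T\times\mathsf L\le_W\mathsf{Shuffle}$. Also $\eta\le_W\mathsf{iShuffle}$, since the colour of the midpoint of a shuffle is dense in it. With Section 3 we obtain
$$\mathsf T\le_W\mathsf i\eta\le_W\eta\le_W\mathsf{iShuffle}\le_W\mathsf{iART}_{\mathbb Q}\le_W\mathsf T.$$
This completes (A) and proves the first assertion of (B).

## 6. The rest of (B)

**$\mathsf c\eta\equiv_W\mathsf{cRT}^1_+$.** Let $g:\mathbb Q\to k$. Our reduction of $\mathsf{iShuffle}$ to $\mathsf T$ produces a finite list of $\Pi^0_1$ sets. It decodes every tuple of answers, correct or not, into an interval. Let $K_t$ be the interval decoded from the values at time $t$ of the counters of these sets. For all large $t$ these values are correct answers, so $K_t$ is a shuffle. Let $h(t)$ be the colour of the midpoint of $K_t$. Every value that $h$ takes infinitely often occurs in a shuffle, and so is dense in some interval.

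Conversely, given $h:\mathbb N\to k$, give the $n$th rational the colour $h(n)$. A colour that is dense in some interval occurs infinitely often.

**$\mathsf{ORT}_{\mathbb Q}\equiv_W\mathsf{LPO}^*$.** Given an ordered colouring $c$, use $\mathsf{LPO}^*$ to find which colours occur. Choose a minimal one and search for a pair $(u,v)$ of that colour. By minimality, the interval $(u,v)$ is homogeneous.

Conversely, given binary sequences $p_0,\dots,p_{k-1}$, put
$$c(x,y)=\{i: p_i(t)=1\text{ for some }t\le 1/(y-x)\}.$$
This colouring is ordered for reverse inclusion. All sufficiently close pairs have colour $\{i:p_i\text{ contains a }1\}$. So we obtain this set by evaluating $c$ on any pair in a homogeneous interval.

## 7. Proof of (C)

We use the following standard facts [4, 8]. The system $\mathsf{RCA}_0$ has primitive recursion, bounded $\Sigma^0_1$-comprehension and $\Pi^0_1$-induction. In particular, it carries out the back-and-forth construction. Over $\mathsf{RCA}_0$, $\Sigma^0_2$-induction implies the $\Sigma^0_2$ least number principle.

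**$\Sigma^0_2$-induction implies $\mathsf{ART}_{\mathbb Q}$.** Each $w(I)$ exists by bounded $\Sigma^0_1$-comprehension. List the possible weights as $w_0<w_1<\cdots$. The statement $w(I)\le w_j$ is $\Pi^0_1$, because $\ell$ and $r$ are computable and "$n(I)>e$" is $\Sigma^0_1$. Hence there is a least $j$ such that some $I$ has $w(I)\le w_j$. Apply Lemma 2 to this $I$. Its proof uses only counting in finite sets, and the partition into types exists by recursive comprehension.

**$\mathsf{ART}_{\mathbb Q}$ implies $\mathsf{Shuffle}$.** Use $c(x,y)=g(x)$, as in Section 3.

**$\mathsf{Shuffle}$ implies $\Sigma^0_2$-induction.** Let $\varphi(i)$ be $\exists n\,\forall z\,R(i,n,z)$ with $R$ bounded, and fix $k$. Primitive recursion gives the counters $\alpha_i$ for $i<k$ and the colouring $g$ of Section 5. Take a shuffle $I$ and a string $\sigma$ with $[\sigma]\subseteq I$, and put $b=|\sigma|$.

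Suppose that $i<k$ and $\varphi(i)$ holds. Then $\alpha_i$ is bounded by any witness $n$, so by $\Sigma^0_1$-induction it attains a maximum and is eventually constant. The proof of Lemma 4(1) shows that it is constant from $b$ on. Therefore
$$\varphi(i)\iff\forall z\,R(i,\alpha_i(b),z)\qquad\text{for all }i<k.$$
The right side is $\Pi^0_1$, so induction for $\varphi$ holds below $k$. Since $k$ was arbitrary, the Theorem is proved. ∎

## 8. A by-product

Let $\mathsf{cShuffle}_k$ be the restriction of $\mathsf{cShuffle}$ to $k$-colourings.

**Proposition 5.** $\mathsf{cShuffle}_k\le_W(\mathsf{LPO}')^k$.

*Proof.* Form the chain of Section 3 with the weight $|g(I)|$. Its last interval $I_m$ is a shuffle, since no subinterval has fewer colours. The chain is descending, so a colour is missing from $I_m$ exactly when it is missing from some interval of the chain. This is one $\Sigma^0_2$ question for each colour. ∎
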